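\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\dvc}{\delta_{\mathrm{hom}}^{\mathrm{VC}}}

\title{A short proof of the interpolation between\\ chromatic and homomorphism thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Liu, Rong and Xu determined, for all $t\ge s\ge3$, the minimum degree that forces a $K_s$-free graph of bounded VC-dimension to have a $K_t$-free homomorphic image of bounded size. We give a short proof of their theorem. The lower bound comes from one construction for all $s$ and $t$, based on the product of a clique with a graph of large chromatic number. The upper bound comes from partitioning the graph into cliques and adding up one linear inequality over the parts. The only results we quote in the proof are Erd\H{o}s's theorem on girth and chromatic number and Haussler's packing lemma.
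\end{abstract}

\section{Introduction}

\subsection{Overview}

How large must the minimum degree of an $H$-free graph be before its chromatic number is bounded? This question of Erd\H{o}s and Simonovits~\cite{ES} defines the \emph{chromatic threshold} $\delta_\chi(H)$. It is the infimum of those $\beta$ for which the $n$-vertex $H$-free graphs of minimum degree at least $\beta n$ have bounded chromatic number. Asking instead for a homomorphism to an $H$-free graph of bounded size defines the \emph{homomorphism threshold} $\delta_{\mathrm{hom}}(H)$. For cliques the two agree:
\[
\delta_\chi(K_s)=\delta_{\mathrm{hom}}(K_s)=\frac{2s-5}{2s-3}.
\]
This is due to Hajnal (see~\cite{ES}), Thomassen~\cite{Tho} and {\L}uczak~\cite{Luc} for triangles, and to Goddard and Lyle~\cite{GL} in general. Nikiforov~\cite{Nik} found the chromatic threshold independently. Later developments are surveyed in~\cite{HL}.

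\subsection{Interpolation via VC-dimension}

A set $W$ is \emph{shattered} by a family $\mathcal F$ if every subset of $W$ equals $W\cap A$ for some $A\in\mathcal F$. The \emph{VC-dimension} of $\mathcal F$ is the largest size of a shattered set, and $\VC(G)$ is the VC-dimension of the family of neighborhoods of a graph $G$. {\L}uczak and Thomass\'e~\cite{LT} showed that the chromatic threshold of the triangle drops to $0$ among graphs of bounded VC-dimension. For $K_s$ it drops to $\frac{s-3}{s-2}$~\cite{KLSWWX}, while the homomorphism threshold does not change~\cite{LSSX,HLRX}.

Huang, Liu, Rong and Xu~\cite{HLRX} connected these two values by relaxing the condition on the image. Let $\dvc(K_s;K_t)$ be the infimum of all $\beta\ge0$ with the following property: for every $d$ there is a finite $K_t$-free graph $F$ such that every $K_s$-free graph $G$ with $\VC(G)\le d$ and $\delta(G)\ge\beta|G|$ has a homomorphism to $F$.

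\begin{theorem}[{\cite[Theorem~1.1]{HLRX}}]\label{thm:main}
For all integers $t\ge s\ge3$,
\[
\dvc(K_s;K_t)=\frac{(s-3)(t-s+2)+1}{(s-2)(t-s+2)+1}.
\]
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{thm:main} more simply. We know of no earlier proof other than the original one. The results of~\cite{HLRX} on odd cycles are not treated here; Gishboliner, Hurley and Wigderson~\cite{GHW} have given a shorter proof of one of them.

Put
\[
k=s-2,\qquad q=t-s+2,\qquad \alpha=1-\frac{q}{kq+1}.
\]
Then $k\ge1$, $q\ge2$ and $t=k+q$, and $\alpha$ is the fraction in Theorem~\ref{thm:main}. We prove the following explicit form.

\begin{theorem}\label{thm:explicit}
Let $t\ge s\ge3$ and $0<\eps<1$.
\begin{enumerate}
\item[\textup{(i)}] For every $f\ge1$ there are arbitrarily large $K_s$-free graphs $G$ with $\VC(G)\le4t$ and $\delta(G)\ge(\alpha-\eps)|G|$ that have no homomorphism to a $K_t$-free graph on at most $f$ vertices.
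\item[\textup{(ii)}] For every $d\ge1$, every $K_s$-free graph $G$ with $\VC(G)\le d$ and $\delta(G)\ge(\alpha+\eps)|G|$ has a homomorphism to a $K_t$-free graph on at most $e(d+1)(2et/\eps)^d$ vertices.
\end{enumerate}
\end{theorem}

Part~(i) gives $\dvc(K_s;K_t)\ge\alpha$. Part~(ii) gives the reverse inequality, since the disjoint union of the finitely many possible targets is a single $K_t$-free target for all $G$.

\subsection{Our approach}

The lower bound in~\cite{HLRX} uses iterated products, built separately for even and odd $t-s$, and counts several kinds of exceptional vertices. There the same vertices both force a clique in the image and supply the minimum degree. We give these two tasks to different vertices. A clique in the image is forced by the categorical product $S\times K_{t-s+3}$, where $S$ has large chromatic number, and the degree is supplied by large independent sets.

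The pigeonhole argument for this product is classical. It underlies the odd-girth version of the sparse incomparability lemma (see~\cite{HN}, and~\cite{NZ} for a high-girth version). Attaching large independent sets to a small graph goes back to Hajnal's construction. The closest recent work is by Gishboliner, Huang and Liu~\cite{GHL}. For other threshold problems, they combine such sets with gadgets in which two layers must have the same image, and they use $C_4$-freeness to bound VC-dimension. As in~\cite{HLRX}, we pass from $s=3$ to general $s$ by joining independent sets.

For the upper bound we follow~\cite{LSSX,HLRX} in merging vertices with nearly equal neighborhoods. We also follow~\cite{HLRX} in turning a clique of the quotient into a system of $t$ vertex sets. The main difficulty is to rule out this system. In~\cite{HLRX} this is done by a theorem on codes on graphs, whose proof constructs a clique of large weight, solves a recursion for the weights, and analyzes the resulting block structure. We use the following variant instead.

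\begin{theorem}\label{thm:sets}
Let $k\ge0$, $q\ge2$ and $m\ge1$ be integers. Let $G$ be a $K_{k+2}$-free graph on $n>(k+\frac1q)m$ vertices with $\delta(G)\ge n-m$. If $A_1,\dots,A_{k+q}\subseteq V(G)$ each have size at most $m$, then there are $i\ne j$ and a $k$-clique disjoint from $A_i\cup A_j$.
\end{theorem}

The new idea is to average over a partition of $G$ into $m$ cliques, which a greedy coloring of the complement provides. Theorem~\ref{thm:sets} also shows that the merged classes are independent. Thus the bounded-VC chromatic threshold of $K_s$, an input to the proof in~\cite{HLRX}, is not needed.

\medskip
\noindent\textbf{Notations.} Graphs are finite and, unless stated otherwise, simple. We write $|G|$ for the number of vertices, $N(v)$ for the neighborhood of $v$, and $[r]=\{1,\dots,r\}$. A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices, so the empty set is a $0$-clique. The \emph{trace} of a set $A$ on $W$ is $A\cap W$.

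\medskip
\noindent\textbf{Structure of this paper.} Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:upper} derives the upper bound from Theorem~\ref{thm:sets} and then proves that theorem. Section~\ref{sec:remarks} records two by-products.

\section{Lower bound construction for Theorem~\ref{thm:main}}\label{sec:lower}

Fix $f\ge1$ and put $r=q+1=t-s+3$. By a theorem of Erd\H{o}s~\cite{Erd}, there are graphs of arbitrarily large chromatic number that contain neither $C_3$ nor $C_4$. Let $S$ be such a graph with $\chi(S)>f^r$.

\begin{definition}\label{def:G}
For a positive integer $M$, the vertex set of $G$ is the disjoint union of the following \emph{parts}:
\begin{itemize}
\item the sets $X_i=V(S)\times\{i\}$ for $i\in[r]$;
\item sets $Y_1,\dots,Y_r$, each of size $M$;
\item sets $Z_1,\dots,Z_{s-3}$, each of size $qM$ (there are none if $s=3$).
\end{itemize}
Write $X$, $Y$ and $Z$ for the three unions. The edges are as follows.
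\begin{itemize}
\item The vertices $(x,i)$ and $(y,j)$ are adjacent when $xy\in E(S)$ and $i\ne j$.
\item $X_i$ is complete to $Y_i$ for $i\in[r]$, and $Y_i$ is complete to $Y_{i+1}$ for $i\in[r-1]$.
\item Each $Z_j$ is complete to $V(G)\setminus Z_j$.
\end{itemize}
\end{definition}

Theorem~\ref{thm:explicit}(i) follows from the next proposition by taking $M$ large.

\begin{prop}
The graph $G$ of Definition~\ref{def:G} has the following properties.
\begin{enumerate}
\item[\textup{(1)}] $\delta(G)\ge\alpha(|G|-r|S|)$.
\item[\textup{(2)}] $G$ is $K_s$-free.
\item[\textup{(3)}] $\VC(G)\le4t$.
\item[\textup{(4)}] If $G$ has a homomorphism to a graph $F$ with $|F|\le f$, then $F$ contains $K_t$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), note that $|G|-r|S|=|Y\cup Z|=(kq+1)M$. A vertex of $X\cup Y$ is complete to $Z$ and to at least one of the $q+1$ sets $Y_i$. A vertex of $Z_j$ is adjacent to everything outside $Z_j$. So every vertex is adjacent to all but at most $qM=(1-\alpha)|Y\cup Z|$ vertices of $Y\cup Z$.

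For (2), a clique has at most $s-3$ vertices in $Z$, so it suffices to show that $X\cup Y$ spans no triangle. Neither $X$ nor $Y$ spans one, since $G[X]$ is homomorphic to $S$ and $G[Y]$ to a path. An edge inside $X$ or inside $Y$ joins parts with different indices, while an edge between $X$ and $Y$ joins parts with the same index. Hence no triangle meets both $X$ and $Y$.

For (3), let $W$ be shattered. Two vertices in the same $Y_i$ or the same $Z_j$ have equal neighborhoods, so $W$ has at most one vertex in each of these parts. The trace of a neighborhood on $X_i$ is $\varnothing$, $X_i$, or $N_S(x)\times\{i\}$ for some $x\in V(S)$. Suppose that $W$ contains four vertices $(x_1,i),\dots,(x_4,i)$. Then some two vertices of $S$ have neighborhoods whose traces on $\{x_1,\dots,x_4\}$ are $\{x_1,x_2\}$ and $\{x_1,x_2,x_3\}$. Together with $x_1$ and $x_2$ they form a $C_4$ in $S$, which is impossible. Therefore $|W|\le3r+r+(s-3)\le4t$.

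For (4), let $\varphi$ be the homomorphism, and color each $x\in V(S)$ with the vector
\[
\bigl(\varphi(x,1),\dots,\varphi(x,r)\bigr)\in V(F)^r.
\]
Since $\chi(S)>f^r$, the ends of some edge $xy$ of $S$ have the same color $(c_1,\dots,c_r)$. For $i\ne j$, the edge between $(x,i)$ and $(y,j)$ is mapped to $c_ic_j$. So $c_1,\dots,c_r$ form a clique in $F$. Adding the image of one vertex from each $Z_j$ gives a clique of size $r+s-3=t$.
\end{proof}

\section{Upper bound of Theorem~\ref{thm:main}}\label{sec:upper}

We first deduce Theorem~\ref{thm:explicit}(ii) from Theorem~\ref{thm:sets}. The VC-dimension is used only through the following standard bound.

\begin{lemma}[Haussler~\cite{Hau}]\label{lem:packing}
Let $0<\eta\le1$, and let $\mathcal F$ be a family of subsets of an $n$-element set with VC-dimension at most $d$. If $|A\triangle B|\ge\eta n$ for all distinct $A,B\in\mathcal F$, then $|\mathcal F|\le e(d+1)(2e/\eta)^d$.
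\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}\textup{(ii)}]
Let $V=V(G)$ and $n=|V|$. Choose a maximal set $R\subseteq V$ such that $|N(z)\triangle N(z')|\ge\eps n/t$ for all distinct $z,z'\in R$. Lemma~\ref{lem:packing} gives $|R|\le e(d+1)(2et/\eps)^d$. By maximality there is a map $\pi\colon V\to R$ with
\[
|N(v)\triangle N(\pi(v))|<\eps n/t\qquad\text{for every }v\in V.
\]
Let $F$ be the graph on $R$ with edges $\pi(u)\pi(v)$ for $uv\in E(G)$, where loops are allowed for the moment. Then $\pi$ is a homomorphism to $F$, and we must show that $F$ has no loop and no $K_t$.

If it has either, then there are $z_1,\dots,z_t\in R$ with $z_iz_j\in E(F)$ for all $i\ne j$; in the case of a loop, take all the $z_i$ equal. For each pair $\{i,j\}$ choose an edge $u_{ij}u_{ji}$ of $G$ with $\pi(u_{ij})=z_i$ and $\pi(u_{ji})=z_j$, and put
\[
A_i=V\setminus\bigcap_{j\ne i}N(u_{ij}).
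\]
A vertex of $A_i$ lies outside $N(z_i)$ or in one of the $t-1$ sets $N(z_i)\setminus N(u_{ij})$. Hence
\[
|A_i|<n-\delta(G)+\eps n\le(1-\alpha)n.
\]
Let $m$ be the largest of $n-\delta(G),|A_1|,\dots,|A_t|$. Then $m<(1-\alpha)n$, which says that $n>(k+\frac1q)m$. By Theorem~\ref{thm:sets}, some $k$-clique is disjoint from $A_i\cup A_j$ for some $i\ne j$. This clique lies in $N(u_{ij})\cap N(u_{ji})$, so with the edge $u_{ij}u_{ji}$ it forms a $K_s$ in $G$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sets}}

We use induction on $k$. For $k=0$ the empty clique works, since there are $q\ge2$ sets. Let $k\ge1$.

Suppose that some vertex $x$ lies in none of the $A_i$. The graph $G[N(x)]$ is $K_{k+1}$-free, has $n'\ge n-m>(k-1+\frac1q)m$ vertices, and has minimum degree at least $n'-m$. By induction it contains a $(k-1)$-clique disjoint from two of $A_1,\dots,A_{k-1+q}$. Adding $x$ gives the required $k$-clique.

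We may therefore assume that the $A_i$ cover $V(G)$. Suppose for a contradiction that each $k$-clique is disjoint from at most one of them. For $Q\subseteq V(G)$ put $w(Q)=\sum_i|A_i\cap Q|$.

\begin{claim}\label{claim:weight}
Every clique $Q$ satisfies $w(Q)\ge k-1+q(|Q|-k+1)$.
\end{claim}

\begin{poc}
Since $G$ is $K_{k+2}$-free, $|Q|\le k+1$.

If $|Q|\le k-1$, then $w(Q)\ge|Q|$ because the $A_i$ cover $V(G)$. This suffices, as $|Q|-k+1\le0$.

If $|Q|=k$, then $Q$ meets all but at most one of the $A_i$, so $w(Q)\ge k-1+q$.

If $|Q|=k+1$, let $c_i$ be the number of $k$-subsets of $Q$ that are disjoint from $A_i$. Then $|A_i\cap Q|+c_i\ge2$, since $c_i=k+1$ when $|A_i\cap Q|=0$ and $c_i=1$ when $|A_i\cap Q|=1$. Each $k$-subset is counted for at most one $i$, so $\sum_ic_i\le k+1$. Thus $w(Q)\ge2(k+q)-(k+1)=k-1+2q$.
\end{poc}

The complement of $G$ has maximum degree at most $m-1$, so it can be colored greedily with $m$ colors. This partitions $V(G)$ into cliques $Q_1,\dots,Q_m$, some possibly empty. Summing Claim~\ref{claim:weight} over them gives
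\begin{equation}\label{eq:sum}
\sum_{i=1}^{k+q}|A_i|=\sum_{j=1}^m w(Q_j)\ge(k-1)m+q\bigl(n-(k-1)m\bigr).
\end{equation}
The left side is at most $(k+q)m$. Since $n>(k+\frac1q)m$, the right side is greater than $(k+q)m$. This contradiction proves Theorem~\ref{thm:sets}, and with it Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{The bounded-VC chromatic threshold}

As $t\to\infty$, the number $\alpha$ decreases to $\frac{s-3}{s-2}$. So Theorem~\ref{thm:explicit}(ii) bounds the chromatic number of $n$-vertex $K_s$-free graphs with bounded VC-dimension and minimum degree at least $(\frac{s-3}{s-2}+\eps)n$. This recovers the upper bound of~\cite{KLSWWX} as a corollary.

\subsection{Codes on graphs}

In our notation, the theorem on codes in~\cite[Theorem~1.4]{HLRX} reads as follows. If $G$ is any $n$-vertex graph with $\delta(G)\ge\alpha n$, and each $k$-clique is disjoint from at most one of $A_1,\dots,A_t\subseteq V(G)$, then $\sum_i|A_i|\ge(1-\alpha)tn$.

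We did not need this more general statement, but the same count proves it with the help of the Hajnal--Szemer\'edi theorem~\cite{HS}. That theorem says that a graph of maximum degree less than $m$ has a proper $m$-coloring whose class sizes differ by at most one. After a balanced blowup of $G$ and the sets $A_i$, we may assume that $m=(1-\alpha)n$ is an integer. As $n/m=k+\frac1q$, applying the theorem to the complement of $G$ partitions $V(G)$ into $m$ cliques of size $k$ or $k+1$. For these two sizes, the proof of Claim~\ref{claim:weight} uses neither $K_{k+2}$-freeness nor the covering assumption. Hence~\eqref{eq:sum} holds, and its right side equals $tm$.

\end{document}
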